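\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}

\begin{document}

\begin{abstract}
Let $g$ be a totally positive function of Gaussian type and let
$\Lambda\subseteq\bR$ be separated. Gr\"ochenig, Romero, and St\"ockler
proved that $\Lambda$ is a sampling set for the shift-invariant space
generated by $g$ whenever its lower Beurling density exceeds $1$, and that
the time-frequency shifts of $g$ along $\Lambda\times\bZ$ form a frame
exactly under this condition.

We give a short, self-contained proof of both theorems. Each coefficient of
a function in the shift-invariant space is approximated by a combination of
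finitely many nearby samples. Rolle's theorem bounds the error, and the
sampling inequality follows from the triangle inequality. The proof needs no
complex analysis, no weak limits of sets, and no version of Wiener's lemma.
\end{abstract}

\title[Sampling and Gabor Frames via Rolle's Theorem]
{Sampling in Shift-invariant Spaces and Gabor Frames of Gaussian Type
via Rolle's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Nonuniform sampling}

A theorem of Beurling \cite{Be89} states that a function in $L^2(\bR)$ with
spectrum in $[-1/2,1/2]$ can be recovered stably from its values on any
separated set $\Lambda\subseteq\bR$ whose lower density
\[
D^-(\Lambda)=\liminf_{R\to\infty}\,\inf_{x\in\bR}
\frac{\#(\Lambda\cap[x-R,x+R])}{2R}
\]
is larger than $1$. Here \emph{separated} means that distinct points of
$\Lambda$ are at distance at least $s$, for some $s>0$. The same question
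can be asked for the shift-invariant spaces
\[
V^p(g)=\Big\{\sum_{k\in\bZ}c_k\,g(\cdot-k): c\in\ell^p(\bZ)\Big\},
\qquad 1\le p\le\infty .
\]
We call $\Lambda$ a \emph{sampling set} for $V^p(g)$ if there are $A,B>0$
with
\begin{equation}\label{eq:samp}
A\|f\|_{L^p}\le \|f|_\Lambda\|_{\ell^p}\le B\|f\|_{L^p}
\qquad\text{for all } f\in V^p(g).
\end{equation}

Gr\"ochenig, Romero, and St\"ockler \cite{GRS18} found the analog of
Beurling's theorem for the \emph{totally positive functions of Gaussian
type}. These are the functions $g$ whose Fourier transform
$\hat g(\xi)=\int g(x)e^{-2\pi ix\xi}\,dx$ has the form
\begin{equation}\label{eq:type}
\hat g(\xi)=e^{-\gamma\xi^2}\prod_{j=1}^n(1+2\pi i\delta_j\xi)^{-1},
\qquad \gamma>0,\quad \delta_j\in\bR,\quad n\ge 0 .
\end{equation}
The purpose of this paper is to prove their theorem by calculus and linear
algebra.

\begin{tm}\label{tm:samp}
Let $g$ be totally positive of Gaussian type, and let $\Lambda\subseteq\bR$
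be separated with $D^-(\Lambda)>1$. Then $\Lambda$ is a sampling set for
$V^2(g)$, and indeed for every $V^p(g)$, $1\le p\le\infty$. The constants
in \eqref{eq:samp} can be chosen to be the same for all translates of
$\Lambda$.
\end{tm}

The original proof has three stages. First, a uniqueness theorem for the
Gaussian is derived from the complex analysis behind the results of
Lyubarskii and Seip \cite{Ly92,Se92}. Second, Rolle's theorem transfers
uniqueness from the Gaussian to $g$. Third, uniqueness is converted into an
inequality. This stage uses Beurling's weak limits of sets to get an
estimate in $\ell^\infty$, and Sj\"ostrand's version of Wiener's lemma
\cite{Sj95} to pass to $\ell^2$.

The first stage can be shortened by applying Jensen's formula directly to
the functions of the shift-invariant space, see \cite[Section~4]{GRS20}.
For the Gaussian itself, Baranov, Belov, and Gr\"ochenig \cite{BBG22} gave a
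different approach, which rests on the description of complete
interpolating sequences in small Fock spaces. Our proof keeps the second
stage, replaces the first by an estimate for polynomials, and has no need
for the third.

\subsection{Gabor analysis}

For $\Omega\subseteq\bR^2$ let $\cG(g,\Omega)$ be the family of functions
$M_\xi T_xg(t)=e^{2\pi i\xi t}g(t-x)$, $(x,\xi)\in\Omega$. It is a
\emph{frame} for $L^2(\bR)$ if
$\sum_{(x,\xi)\in\Omega}|\langle F,M_\xi T_xg\rangle|^2\asymp\|F\|_2^2$
for $F\in L^2(\bR)$. We also prove the second main theorem of \cite{GRS18},
in both directions.

\begin{tm}\label{tm:gabor}
Let $g$ be totally positive of Gaussian type, let $\Lambda\subseteq\bR$ be
separated, and let $\beta>0$. Then $\cG(g,\Lambda\times\beta\bZ)$ is a frame
for $L^2(\bR)$ if and only if $D^-(\Lambda)>\beta$.
\end{tm}

\begin{cor}\label{cor:lattice}
For such $g$ and $\alpha,\beta>0$, the family
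$\cG(g,\alpha\bZ\times\beta\bZ)$ is a frame if and only if $\alpha\beta<1$.
\end{cor}

De Dios Pont, Gr\"ochenig, Liehr, Shafkulovska, and Taylor \cite{DGLST26}
recently extended Corollary~\ref{cor:lattice} to all continuous, integrable,
totally positive windows. They combine a theorem on infinite totally
positive matrices, the location of the zeros of the Zak transform, spectral
invariance, and limit operators. Their sampling theorem concerns
perturbations of a translate of $\bZ$ by less than $1/2$. It therefore does
not cover the sets with long gaps that Theorems~\ref{tm:samp} and
\ref{tm:gabor} allow.

\subsection{Totally positive functions}

The functions \eqref{eq:type} owe their name to Schoenberg's factorization
theorem \cite{Sch51}. As in \cite{GRS18}, only the factorization will be
used. The bound of \cite{GRS18} on the density of real zeros comes out of
the same argument as Theorem~\ref{tm:samp}.

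\begin{tm}\label{tm:zeros}
Let $g$ be totally positive of Gaussian type. If $f\in V^\infty(g)$ is not
identically zero, then its real zeros have lower density at most $1$.
\end{tm}

\subsection{Methods}

The proof has three steps.

\smallskip
(i) \emph{An estimate for polynomials.} Interpolate a distant translate
$\varphi(\cdot-k)$ of a Gaussian by the translates $\varphi(\cdot-l)$,
$|l|\le N$, at nodes of average spacing $\rho<1$. In the variable
$w=e^{2ax}$ this is polynomial interpolation. The remainder formula shows
that the central coefficient of the interpolant is at most
$e^{-a(1-\rho)k^2+O(|k|)}$, uniformly in $N$.

\smallskip
(ii) \emph{A local formula for one coefficient.} Rolle's theorem carries
this bound over to $g$, at the price of $n$ additional nodes. We obtain a
finite combination of samples of $f=\sum_kc_kg(\cdot-k)$ that equals $c_0$
up to a small error.

\smallskip
(iii) \emph{Summation.} The same formula holds near every integer, and the
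errors add up to at most $\frac12\|c\|_p$.

\smallskip
Several ingredients are borrowed. The substitution in (i) is the one used in
\cite{BBG22}. The use of Rolle's theorem for the operators
$1+\delta\frac{d}{dx}$ is taken from \cite{GRS18}. Gr\"ochenig and
St\"ockler \cite{GS13} built a left inverse of the sampling matrix row by
row from finite submatrices for totally positive functions of finite type,
and (ii) is an approximate version of their idea. To our knowledge, the
estimate in (i) and the resulting direct proof are new.

For the necessity in Theorem~\ref{tm:gabor}, the paper \cite{GRS18} quotes
the nonuniform Balian--Low theorem \cite{AFK14,GOR15}. We include a short
proof of the case that is needed.

\smallskip
Section~\ref{sec:prelim} fixes the notation and recalls how Gabor frames
reduce to sampling. Step (i) is carried out in Section~\ref{sec:gauss}, and
steps (ii) and (iii) in Section~\ref{sec:tp}. This completes the proofs of
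Theorems~\ref{tm:samp} and \ref{tm:zeros}. Section~\ref{sec:gabor} deduces
Theorem~\ref{tm:gabor} with the help of two general facts, which are proved
in the Appendix.

\section{Shift-invariant spaces and semi-regular Gabor families}
\label{sec:prelim}

\subsection{The generator}

Let $g$ be as in \eqref{eq:type}. Then $g$ is a real-valued Schwartz
function. After discarding trivial factors we may assume that all
$\delta_j\neq0$. After multiplying $g$ by a positive constant, which
affects none of our statements, \eqref{eq:type} becomes
\begin{equation}\label{eq:L}
Lg=\varphi,\qquad\text{where}\quad
L=\prod_{j=1}^n\Big(1+\delta_j\frac{d}{dx}\Big),\quad
\varphi(x)=e^{-ax^2},\quad a=\frac{\pi^2}{\gamma}.
\end{equation}

\subsection{The sampling matrix}

Let $\Lambda$ be separated and $1/2\le\theta\le1$. The row and column sums
of the matrix
\begin{equation}\label{eq:E}
E_\theta=\big((1+|\lambda-\theta k|)^{-2}\big)_{\lambda\in\Lambda,\,k\in\bZ}
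\end{equation}
are bounded by a constant that depends only on the separation of $\Lambda$.
By Schur's test, the same constant bounds the norms of $E_\theta$ and of its
transpose on every $\ell^p$.

For a Schwartz function $h$ put
$P_\Lambda(h)=(h(\lambda-k))_{\lambda\in\Lambda,\,k\in\bZ}$. This matrix maps
$c$ to the samples of $\sum_kc_kh(\cdot-k)$ on $\Lambda$. Comparison with
$E_1$ gives
\begin{equation}\label{eq:upper}
\|P_{\Lambda+x}(h)c\|_p\le C\|c\|_p,\qquad x\in\bR,\quad c\in\ell^p(\bZ),
\end{equation}
with $C$ independent of $x$.

\subsection{From Gabor families to sampling}

The next lemma goes back to Janssen \cite{Ja95} and to Ron and Shen
\cite{RS97} for lattices, and to \cite{GRS18} in general. It amounts to
Parseval's identity; the proof is in the Appendix.

\begin{lemma}\label{lem:gabor}
Let $g$ be a real Schwartz function, $h(t)=g(-t)$, and let $\Lambda$ be
separated. Then $\cG(g,\Lambda\times\bZ)$ is a frame for $L^2(\bR)$ if and
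only if there is $A>0$ such that
\begin{equation}\label{eq:unif}
A\|c\|_2\le\|P_{\Lambda+x}(h)c\|_2
\qquad\text{for all } x\in\bR,\ c\in\ell^2(\bZ).
\end{equation}
\end{lemma}

\section{Finite interpolation with a Gaussian generator}
\label{sec:gauss}

The substitution $w=e^{2ax}$ turns the integer translates of $\varphi$ into
monomials:
\begin{equation}\label{eq:mono}
e^{ax^2}w^N\varphi(x-l)=e^{-al^2}w^{N+l}.
\end{equation}
In particular, a nontrivial combination of the $2N+1$ functions
$\varphi(\cdot-l)$, $|l|\le N$, has at most $2N$ real zeros. The following
lemma is the main estimate of the paper. Its bound does not depend on $N$.

\begin{lemma}\label{lem:key}
Let $\rho,b>0$, and let $y_{-N}<\dots<y_N$ satisfy $|y_j-\rho j|\le b$. Let
$k$ be an integer with $|k|>N$, and suppose that
\[
\varphi(\cdot-k)-\sum_{|l|\le N}d_l\,\varphi(\cdot-l),\qquad d_l\in\bR,
\]
vanishes at all $y_j$. Then
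$|d_0|\le(9e^{2ab})^{|k|}\,e^{-a(1-\rho)k^2}$.
\end{lemma}

\begin{proof}
By the reflection $x\mapsto-x$ we may assume that $k>N$. By \eqref{eq:mono}
the polynomial
\[
q(w)=e^{-ak^2}w^{N+k}-\sum_{|l|\le N}d_l\,e^{-al^2}w^{N+l}
\]
vanishes at the $2N+1$ points $w_j=e^{2ay_j}$. Applying Rolle's theorem $N$
times, we find zeros $0<t_0<\dots<t_N$ of $q^{(N)}$ with $t_j\le w_j$. The
Lagrange interpolant of $q^{(N)}$ at these points is zero. The remainder
formula at $w=0$ therefore gives some $\tau\in(0,t_N)$ with
\[
-N!\,d_0=q^{(N)}(0)=\frac{q^{(2N+1)}(\tau)}{(N+1)!}\prod_{j=0}^N(-t_j).
\]
Only the leading term of $q$ survives $2N+1$ differentiations. Hence
\[
|d_0|\le e^{-ak^2}\,\frac{(N+k)!}{N!\,(N+1)!\,(k-N-1)!}\;
w_0w_1\cdots w_N\,w_N^{\,k-N-1}.
\]
The fraction is a trinomial coefficient, so it is at most $3^{N+k}\le9^k$.
Since $w_j\le e^{2a(\rho j+b)}$, the product of the last $k$ factors is at
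most
\[
\prod_{j=0}^{k-1}e^{2a(\rho j+b)}\le e^{a\rho k^2+2abk}.\qedhere
\]
\end{proof}

\section{Nonuniform sampling with a generator of Gaussian type}
\label{sec:tp}

We keep the notation of \eqref{eq:L}. The first lemma is a finite form of
the Rolle argument in \cite{GRS18}.

\begin{lemma}\label{lem:rolle}
Let $u\in C^\infty(\bR)$ be real-valued and vanish at
$x_{-N}<\dots<x_{N+n}$. Then $Lu$ vanishes at points $y_{-N}<\dots<y_N$ with
$x_j\le y_j\le x_{j+n}$. If $Lu\equiv0$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Since $v+\delta v'=\delta e^{-x/\delta}(e^{x/\delta}v)'$, there is a zero of
$v+\delta v'$ strictly between any two zeros of $v$. Applying this to the
$n$ factors of $L$ in turn proves the first claim, and shows that each
intermediate function has a zero. By the same identity, if $v$ has a zero
and $v+\delta v'\equiv0$, then $v\equiv0$. The second claim follows by
removing the factors of $L$ one at a time.
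\end{proof}

Given $0<\rho<1$ and $b>0$, set
\begin{equation}\label{eq:eps}
\varepsilon_k=(9e^{2a(b+n)})^{|k|}\,e^{-a(1-\rho)k^2},\qquad k\in\bZ .
\end{equation}
This sequence is summable because $\rho<1$.

\begin{prop}\label{prop:local}
Let $x_{-N}<\dots<x_{N+n}$ satisfy $|x_j-\rho j|\le b$. There are weights
$\omega_j\in\bR$, depending continuously on these points, such that for all
$c\in\ell^\infty(\bZ)$ and $f=\sum_kc_kg(\cdot-k)$,
\begin{equation}\label{eq:local}
\Big|c_0-\sum_{j=-N}^{N+n}\omega_jf(x_j)\Big|
\le\sum_{|k|>N}\varepsilon_k|c_k| .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be the real vector space spanned by $g(\cdot-l)$, $|l|\le N$, and
the real solutions of $Lu=0$. It has dimension $2N+1+n$, and for $u\in U$ we
can write uniquely
\[
Lu=\sum_{|l|\le N}d_l(u)\,\varphi(\cdot-l).
\]
If $u\in U$ vanishes at all $x_j$, then $Lu$ has $2N+1$ zeros by
Lemma~\ref{lem:rolle}. Thus $Lu\equiv0$ by \eqref{eq:mono}, and $u\equiv0$
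by Lemma~\ref{lem:rolle} again. So $u\mapsto(u(x_j))_j$ is an isomorphism of
$U$ onto $\bR^{2N+1+n}$, and there are unique weights with
\[
d_0(u)=\sum_j\omega_ju(x_j)\qquad\text{for all }u\in U .
\]
By Cramer's rule they depend continuously on the points.

Put $e_k=\sum_j\omega_jg(x_j-k)$, so that
$\sum_j\omega_jf(x_j)=\sum_ke_kc_k$. For $|k|\le N$ the function
$g(\cdot-k)$ belongs to $U$. Hence $e_0=1$, and $e_k=0$ for $0<|k|\le N$.

For $|k|>N$, let $u\in U$ agree with $g(\cdot-k)$ at all $x_j$. Then
$e_k=d_0(u)$. By Lemma~\ref{lem:rolle} the function
\[
L\big(g(\cdot-k)-u\big)
=\varphi(\cdot-k)-\sum_{|l|\le N}d_l(u)\,\varphi(\cdot-l)
\]
vanishes at points $y_{-N}<\dots<y_N$ with $|y_j-\rho j|\le b+n$.
Lemma~\ref{lem:key} gives $|e_k|\le\varepsilon_k$, and \eqref{eq:local}
follows.
\end{proof}

We can now prove Theorems~\ref{tm:zeros} and \ref{tm:samp} in the following
form.

\begin{tm}\label{tm:main}
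Let $g$ be totally positive of Gaussian type, and let $\Lambda\subseteq\bR$
satisfy $D^-(\Lambda)>1$. Write $f=\sum_kc_kg(\cdot-k)$.
\begin{itemize}
\item[(a)] If $c\in\ell^\infty(\bZ)$ and $f$ vanishes on $\Lambda$, then
$c=0$.
\item[(b)] If $\Lambda$ is separated and $1\le p\le\infty$, then
\[
\|f|_{\Lambda+x}\|_p\asymp\|c\|_p\asymp\|f\|_p,
\qquad c\in\ell^p(\bZ),\quad x\in\bR,
\]
with constants independent of $c$ and $x$.
\end{itemize}
\end{tm}

\begin{proof}
Choose $\rho$ with $1/D^-(\Lambda)<\rho<1$. Choose an integer $b$ so large
that every half-open interval of length $\rho b$ contains at least $b$
points of $\Lambda$. Finally, fix $N$ with
$\sum_{|k|>N}\varepsilon_k\le1/2$, where $\varepsilon_k$ is given by
\eqref{eq:eps}.

Let $m\in\bZ$. In each interval $[\rho br,\rho b(r+1))$, $r\in\bZ$, select
$b$ points of $\Lambda-m$ and label them $x_{br}<\dots<x_{br+b-1}$. Then
$x_j$ and $\rho j$ lie in the same interval, so $|x_j-\rho j|\le b$.
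Proposition~\ref{prop:local}, applied to $f(\cdot+m)$, yields
\begin{equation}\label{eq:cm}
|c_m|\le\sum_{j=-N}^{N+n}|\omega_j|\,|f(x_j+m)|
+\sum_{|k|>N}\varepsilon_k|c_{m+k}| .
\end{equation}
Here $x_j$ and $\omega_j$ depend on $m$. The points $x_j+m$ in the first sum
belong to $\Lambda$ and lie within distance $R=N+n+b$ of $m$.

(a) If $f$ vanishes on $\Lambda$, then \eqref{eq:cm} gives
$\|c\|_\infty\le\frac12\|c\|_\infty$.

(b) Let $s>0$ be a separation constant of $\Lambda$. The conditions
$|x_j-\rho j|\le b$ and $x_{j+1}-x_j\ge s$ define a compact subset of
$\bR^{2N+1+n}$, on which the weights are bounded by some constant $C_0$.
Thus
\[
|c_m|\le C_0\sum_{\lambda\in\Lambda,\ |\lambda-m|\le R}|f(\lambda)|
+\sum_{|k|>N}\varepsilon_k|c_{m+k}|,\qquad m\in\bZ .
\]
Take $\ell^p$-norms in $m$. Schur's test for the first term and the triangle
inequality for the second give
\[
\|c\|_p\le C\|f|_\Lambda\|_p+\tfrac12\|c\|_p ,
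\]
and therefore $\|c\|_p\le2C\|f|_\Lambda\|_p$. The constant depends only on
$g,\rho,b,s$, so it serves for all translates of $\Lambda$. Together with
\eqref{eq:upper} this proves the first equivalence.

The second is a consequence of the first. Apply it to $\frac12\bZ+x$, and
integrate its $p$-th power over $0\le x<1/2$, or take the supremum over $x$
if $p=\infty$.
\end{proof}

\begin{remark}
The proof contains a reconstruction method. The weights for the different
$m$ form the rows of a band matrix $W$ with $\|I-WP_\Lambda(g)\|\le1/2$ on
every $\ell^p(\bZ)$. Hence
$c=\sum_{r\ge0}(I-WP_\Lambda(g))^r\,W(f|_\Lambda)$.
\end{remark}

\section{Gabor frames with a window of Gaussian type}
\label{sec:gabor}

The necessity in Theorem~\ref{tm:gabor} has nothing to do with total
positivity. It rests on the following special case of the Balian--Low
theorem of \cite{AFK14,GOR15}, which we prove in the Appendix.

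\begin{prop}\label{prop:strict}
Let $h$ be a Schwartz function and let $\Lambda$ be separated. If
\eqref{eq:unif} holds for some $A>0$, then $D^-(\Lambda)>1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{tm:gabor} and Corollary~\ref{cor:lattice}]
By a dilation, $\cG(g,\Lambda\times\beta\bZ)$ is a frame if and only if
$\cG(g(\cdot/\beta),\beta\Lambda\times\bZ)$ is. Up to a constant factor,
$g(\cdot/\beta)$ is again of the form \eqref{eq:type}, and
$D^-(\beta\Lambda)=D^-(\Lambda)/\beta$. So we may assume that $\beta=1$.

The function $h(t)=g(-t)$ is of Gaussian type, with $-\delta_j$ in place of
$\delta_j$. By Lemma~\ref{lem:gabor} the frame property is equivalent to
\eqref{eq:unif}. This inequality holds if $D^-(\Lambda)>1$, by
Theorem~\ref{tm:main}(b), and only then, by Proposition~\ref{prop:strict}.
The corollary is the case $\Lambda=\alpha\bZ$.
\end{proof}

\section{Appendix}

\subsection{Gabor families and sampling}

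\begin{proof}[Proof of Lemma~\ref{lem:gabor}]
For $F\in L^2(\bR)$ put $F_x=(F(x+k))_{k\in\bZ}$. The number
$\langle F,M_lT_\lambda g\rangle$ is the $l$-th Fourier coefficient of the
$1$-periodic function
\[
x\mapsto\sum_kF(x+k)\,g(x+k-\lambda)=\sum_kF(x+k)\,h(\lambda-x-k).
\]
By Parseval's identity, for any interval $J$ of length $1$,
\[
\sum_{\lambda\in\Lambda}\sum_{l\in\bZ}|\langle F,M_lT_\lambda g\rangle|^2
=\int_J\|P_{\Lambda-x}(h)F_x\|_2^2\,dx,
\qquad \|F\|_2^2=\int_J\|F_x\|_2^2\,dx .
\]
So \eqref{eq:upper} gives the upper frame bound, and \eqref{eq:unif} gives
the lower one.

Conversely, let $A^2$ be a lower frame bound. Let $c$ be finitely supported
and $J=[x_0,x_0+1)$. Choose $F$ with $F_x=c$ on $[x_0,x_0+\eta]$ and $F_x=0$
on the rest of $J$. Since $\|P_{\Lambda-x}(h)c\|_2$ is continuous in $x$,
letting $\eta\to0$ gives $A\|c\|_2\le\|P_{\Lambda-x_0}(h)c\|_2$. By
\eqref{eq:upper} this extends to all $c\in\ell^2(\bZ)$.
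\end{proof}

\subsection{The strict density condition}

The strategy is that of \cite{FK04,AFK14,GOR15}: the lower bound survives a
small dilation, and after the dilation there are too few samples. We carry
it out with slowly varying cutoffs, in the manner of \cite{Sj95}.

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Suppose that $D^-(\Lambda)\le1$, and let $0<\varepsilon<1$. Below, $C$
denotes constants that depend only on $h$ and on the separation of
$\Lambda$. By dilating a fixed bump function we obtain a smooth $\psi$,
supported in some interval $[-R,R]$, with $\|\psi\|_2=1$ and
$\|\psi'\|_2\le\varepsilon$. Choose $\theta\in[1/2,1)$ with
$(1-\theta)R\le\varepsilon$, and put
$Q=(h(\lambda-\theta k))_{\lambda\in\Lambda,\,k\in\bZ}$.

\smallskip
\noindent{\bf Step 1.} \emph{Every finitely supported $c$ satisfies}
\begin{equation}\label{eq:dil}
A\|c\|_2\le\|Qc\|_2+C\varepsilon\|c\|_2 .
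\end{equation}
For $y\in\bR$, apply \eqref{eq:unif} to the sequence $(c_k\psi(k-y))_k$ with
$x=(1-\theta)y$. Squaring and integrating in $y$ gives
\[
A^2\|c\|_2^2\le\sum_{\lambda\in\Lambda}
\Big\|\sum_kc_kH_{\lambda,k}\Big\|_{L^2}^2,
\]
where, with $t=\lambda-\theta k$,
\[
H_{\lambda,k}(y)=\psi(k-y)\,h\big(t+(1-\theta)(y-k)\big).
\]
Where $\psi(k-y)\ne0$ we have $(1-\theta)|y-k|\le\varepsilon$. Moreover,
\[
\|\psi(k-\cdot)-\psi(\lambda/\theta-\cdot)\|_{L^2}
\le|k-\lambda/\theta|\,\|\psi'\|_2\le2\varepsilon|t| .
\]
Consequently
\[
\big\|H_{\lambda,k}-h(t)\,\psi(\lambda/\theta-\cdot)\big\|_{L^2}
\le\varepsilon\max_{|t'-t|\le1}|h'(t')|+2\varepsilon|t\,h(t)|
\le\frac{C\varepsilon}{(1+|t|)^{2}} .
\]
With $E_\theta$ as in \eqref{eq:E}, it follows that
\[
\Big\|\sum_kc_kH_{\lambda,k}\Big\|_{L^2}
\le|(Qc)_\lambda|+C\varepsilon\,(E_\theta|c|)_\lambda .
\]
Taking $\ell^2$-norms in $\lambda$ proves \eqref{eq:dil}.

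\smallskip
\noindent{\bf Step 2.} \emph{Counting dimensions.} For a bounded interval
$J$, let $K$ be the set of integers $k$ with
$[\theta k-1/\varepsilon,\theta k+1/\varepsilon]\subseteq J$. Then
$\#K\ge(|J|-2/\varepsilon)/\theta-1$. Since $D^-(\Lambda)<1/\theta$, we can
choose a long interval $J$ with $\#(\Lambda\cap J)<\#K$. There is then some
$c\neq0$, supported in $K$, such that $(Qc)_\lambda=0$ for all
$\lambda\in\Lambda\cap J$.

If $\lambda\notin J$ and $k\in K$, then $|\lambda-\theta k|\ge1/\varepsilon$,
and so $|h(\lambda-\theta k)|\le C\varepsilon(1+|\lambda-\theta k|)^{-2}$.
Hence $\|Qc\|_2\le C\varepsilon\|c\|_2$, and \eqref{eq:dil} gives
$A\le C\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

\end{document}
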